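\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Relaminarisation of the Three-Dimensional\\ Navier--Stokes Equations by Additive Noise}
\author{Claude}
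\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that additive noise can relaminarise the three-dimensional Navier--Stokes equations at any Reynolds number. Given a viscosity and a smooth parallel body force on the torus, we construct a noise that is white in time and acts on finitely many Fourier modes, all above any prescribed wave number. With this noise, every Leray solution almost surely becomes smooth and converges exponentially fast to the sum of the laminar flow and an Ornstein--Uhlenbeck process. In particular, the stationary law is unique, and it is Gaussian.

As an application, we show that the instability of the Kolmogorov flow can be removed, arbitrarily far from its threshold, by noise that acts only on stable modes.
\end{abstract}

\section{Introduction}

In a dissipative equation with a quadratic nonlinearity, noise injected into strongly damped modes is passed on to the large scales and may change their stability. Roberts \cite{Rob} observed numerically that noise on the second mode of a Burgers equation can suppress a weak instability of the first mode. Bl\"omker, Hairer and Pavliotis \cite{BHP} explained this by deriving an amplitude equation for a general class of SPDEs. Their theorem concerns one critical mode, an instability of size $\eps^2$, small initial conditions and times of order $\eps^{-2}$. It leaves open whether additive noise on stable modes can remove a hydrodynamic instability far from its threshold, for all initial conditions and for all times. Our aim is to show that it can.

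A good example to keep in mind is the Kolmogorov flow on the three-dimensional torus,
\begin{equation}\label{e:kolm}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u+\sin(kx_1)\,e_3+\partial_tW,\qquad \dv u=0,
\end{equation}
with an integer $k\ge2$. For $W=0$ it has the laminar solution $U=(\nu k^2)^{-1}\sin(kx_1)e_3$, which is linearly unstable when $\nu$ is small \cite{MS}. In this regime \eqref{e:kolm} is a standard model of shear turbulence.

We show that for every $\nu>0$ there is a noise of the form
\[
W(t,x)=\sum_{j=1}^n\alpha_j\sin(N_jx_{i_j})\,e_3\,\beta_j(t),\qquad i_j\in\{1,2\},
\]
with Brownian motions $\beta_j$ and wave numbers $N_j$ as large as we wish, such that every Leray solution of \eqref{e:kolm} satisfies almost surely
\begin{equation}\label{e:informal}
u(t)=U+\int_0^te^{\nu(t-s)\Delta}\,dW(s)+\mathcal O(e^{-ct})\qquad\text{in }H^1,\text{ as }t\to\infty.
\end{equation}
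The same holds for any smooth force $F(x_1,x_2)e_3$ of zero mean. The noise has constant coefficients and depends neither on the solution nor on its initial condition.

The reason is an eddy viscosity of a particular kind. Take $\nu=1$ and $\alpha_j=\sigma N_j^2$ with $\sigma$ small. Averaging over two widely separated fast modes, one depending on $x_1$ and one on $x_2$, gives back the Navier--Stokes equations with the additional term
\begin{equation}\label{e:eddy}
\tfrac34\sigma^2\,(\partial_3^2u_3)\,e_3 .
\end{equation}
The contributions of successive pairs add up exactly, so the coefficient can be made arbitrarily large. The term \eqref{e:eddy} damps only one entry of the velocity gradient. However, a disturbance that varies along a parallel flow can draw energy from it only through this entry.

The main difficulty is to carry the averaging to infinite times. A Gaussian mode makes arbitrarily large excursions, during which it is itself unstable, with a growth rate of order $N_j^2$. We control these excursions with an energy whose weights depend on the fast process. This yields a contraction estimate that is uniform in $N_j$, so that stability passes from each averaged equation to the equation before averaging. A second, very weak, family of modes is then used to bring arbitrary weak solutions into the basin of attraction.

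Stabilisation by \emph{multiplicative} noise has been studied extensively since \cite{ACW}. For transport noise we refer to \cite{GGM} and, for the Navier--Stokes equations, to the high-probability regularity results \cite{FL,Agr}. Brandt and Kukavica \cite{BK} obtain regularity from a multiplicative noise acting through $u_3$ alone. Chen \cite{Che} obtains it from an additive term whose random coefficients are built from the initial condition. For additive Wiener noise in three dimensions, unique ergodicity is known within each Markov selection when all, or all but finitely many, modes are forced \cite{DPD,FR,RX}. Very degenerate additive noise can instead \emph{destabilise} an invariant subspace, as shown for finite-dimensional fluid models in \cite{CZH,HS}. We are not aware of an earlier result of the type \eqref{e:informal} for an unstable flow. The physics literature contains related effects: streaks can stabilise boundary layers \cite{CB}, and added disturbances can relaminarise pipe flow \cite{KSS}.

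Several ideas in the proof come from earlier work. Eddy viscosities of randomly stirred fluids and of layered flows were computed formally in \cite{FNS,DF}, and the roles of parity and Galilean invariance are explained there and in \cite{FSS}. A rigorous passage from additive noise to eddy viscosity, for a model with a separate equation for the small scales, is given in \cite{DP}. Homogenising one scale at a time is the strategy of Armstrong and Vicol \cite{AV} for passive scalars. We eliminate fast terms by It\^o's formula as in \cite{BHP}, and our deterministic estimates follow the one-component regularity theory \cite{KZ}.

Section~\ref{s:result} contains the setting and the main theorem. The proof occupies Sections~\ref{s:base} to~\ref{s:infinite}. We return to the Kolmogorov flow in Section~\ref{s:appl}.

\section{Notations, Assumptions and Main Result}\label{s:result}

We work on $(\mathbb R/2\pi\mathbb Z)^3$ with normalised Lebesgue measure. Let $\HH^s$ be the space of divergence-free vector fields of zero mean with norm $\|u\|_s=\|\Lambda^su\|$, where $\Lambda=(-\Delta)^{1/2}$ and $\|\cdot\|$ is the $L^2$ norm. The Leray projection is denoted by $P$, its symbol by $P(\xi)$, and
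\[
B(u,v)=\tfrac12P\dv(u\otimes v+v\otimes u).
\]
A field of zero mean is called \emph{parallel} if it has the form $Z=Z_3(x_1,x_2)e_3$. For parallel $Z,Z'$ and divergence-free $w$,
\begin{equation}\label{e:parallel}
B(Z,Z')=0,\qquad 2B(Z,w)=P\bigl(Z_3\partial_3w+(w\cdot\nabla Z_3)e_3\bigr).
\end{equation}
The equation that we study is
\begin{equation}\label{e:NS}
du=\bigl(\nu\Delta u-B(u,u)+f\bigr)\,dt+dW .
\end{equation}

\begin{assumption}\label{a:f}
The force $f$ is smooth, parallel and independent of time.
\end{assumption}

The laminar flow is then $U=(-\nu\Delta)^{-1}f$.

\begin{assumption}\label{a:W}
The noise is a finite sum $W=\sum_{j}\alpha_j\sin(N_jx_{i_j})e_3\,\beta_j$, where $\alpha_j>0$, $i_j\in\{1,2\}$, the wave numbers $N_j$ are distinct positive integers, and the $\beta_j$ are independent standard Brownian motions.
\end{assumption}

We call such a $W$ a \emph{shear noise} and put $\tr W=\frac12\sum_j\alpha_j^2$. The empty sum is allowed. By \eqref{e:parallel}, the Ornstein--Uhlenbeck process
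\begin{equation}\label{e:OU}
dZ=(\nu\Delta Z+f)\,dt+dW
\end{equation}
solves \eqref{e:NS} whenever $Z(0)$ is parallel. Unless stated otherwise, $Z(0)=U$.

\begin{definition}
A Leray solution consists of a filtered probability space, on which the $\beta_j$ are $(\cF_t)$-Brownian motions, and an adapted process $u$ with the following properties. Its paths are weakly continuous in $\HH^0$ and locally square integrable in $\HH^1$, and it solves \eqref{e:NS} in the sense of distributions. Almost surely, for $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{e:energyineq}
\|u(t)\|^2+2\nu\int_s^t\|u\|_1^2\le\|u(s)\|^2+\int_s^t\bigl(2\langle f,u\rangle+\tr W\bigr)+2\int_s^t\langle u,dW\rangle .
\end{equation}
\end{definition}

Such solutions are produced by the usual Galerkin and compactness method, see \cite{FG,FR}. We assume neither uniqueness nor a Markov property. Our main result reads as follows.

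\begin{theorem}\label{t:main}
Let $\nu>0$, let $f$ satisfy Assumption~\ref{a:f}, and let $N_0\ge1$. There exist a shear noise $W$, all of whose wave numbers exceed $N_0$, and a constant $c>0$ such that every Leray solution of \eqref{e:NS} satisfies
\begin{equation}\label{e:main}
\limsup_{t\to\infty}\frac1t\log\|u(t)-Z(t)\|_1\le-c\qquad\text{almost surely.}
\end{equation}
In particular, $u$ is smooth in space after an almost surely finite time. Every stationary Leray solution has the law of the stationary solution of \eqref{e:OU}, which is Gaussian with mean $U$.
\end{theorem}

\begin{remark}\label{r:small}
The fluctuation $Z-U$ has large energy, but it is small in weaker norms. For any $s>1$, the noise can be chosen so that $\sup_t\E\|Z(t)-U\|_{-s}^2$ is as small as we wish.
\end{remark}

\begin{remark}
The noise depends on $\nu$ and $f$, and its wave numbers are widely separated. They are chosen by compactness arguments, so we have no explicit bounds on them or on the time that relaminarisation takes. The assumption that $f$ is parallel is used throughout, since it makes $Z$ an exact solution.
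\end{remark}

Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$, we may assume that $\nu=1$, and we do so until Section~\ref{s:appl}.

To describe the proof, we introduce the equations that arise from averaging. For $i\in\{1,2\}$ let
\[
E_i(\xi)v=\xi_3^2\,v-2\xi_3^2\,v_ie_i-4\xi_i\xi_3\,v_ie_3 ,
\]
and let $A_{\gamma_1,\gamma_2}$ be the Fourier multiplier on divergence-free fields with symbol
\[
|\xi|^2+P(\xi)\bigl(\gamma_1E_1(\xi)+\gamma_2E_2(\xi)\bigr).
\]
It coincides with $-\Delta$ on parallel fields. Neither $E_1$ nor $E_2$ has a sign, but
\begin{equation}\label{e:sum}
\bigl(E_1(\xi)+E_2(\xi)\bigr)v=6\xi_3^2\,v_3e_3\qquad\text{if }\xi\cdot v=0 .
\end{equation}
We call $A=A_{\gamma_1,\gamma_2}$ \emph{$\Gamma$-admissible} if $0\le\gamma_i\le\Gamma$ and $|\gamma_1-\gamma_2|\le\frac1{10}$. Since $|E_i(\xi)|\le5|\xi|^2$, one then has
\begin{equation}\label{e:coercive}
\operatorname{Re}\,\bar v\cdot A(\xi)v\ge\tfrac12|\xi|^2|v|^2\qquad\text{if }\xi\cdot v=0 .
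\end{equation}
With $-A$ in place of $\Delta$ in \eqref{e:NS}, the difference $w=u-Z$ solves
\begin{equation}\label{e:w}
\partial_tw+Aw+2B(Z,w)+\eps B(w,w)=0
\end{equation}
with $\eps=1$. We allow $\eps\in[0,1]$, so that $\eps=0$ gives the linearisation.

By \eqref{e:coercive}, the classical local theory \cite{RRS} applies pathwise to \eqref{e:w} when $Z$ is continuous in $\HH^4$. For $w(0)\in\HH^1$ there is a maximal \emph{strong} solution, locally in $C\HH^1\cap L^2\HH^2$. It is unique in $L^\infty\HH^1\cap L^2\HH^2$, depends continuously on $w(0)$ and $Z$, and exists as long as $\|w\|_1$ stays bounded. A solution of \eqref{e:w} will mean this one.

\begin{definition}\label{d:stable}
Let $A$ be admissible, let $W$ be a shear noise, and let $Z$ solve \eqref{e:OU}. Initial conditions below are deterministic, with $Z(0)\in\HH^5$ parallel and $w(0)\in\HH^1$.
\begin{enumerate}
\item The pair $(A,W)$ is \emph{stable} if there are $p_0,T_0,C>0$ such that, for $\eps=0$, all initial conditions and all $k\in\mathbb N$,
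\[
\E\|w(kT_0)\|_1^{p_0}\le C2^{-k}e^{C\|Z(0)\|_5^2}\|w(0)\|_1^{p_0}.
\]
\item It is \emph{locally attracting} if there is $c>0$ such that, for $\eps=1$ and every $M$, some $\delta>0$ has the following property. If $\|Z(0)\|_5\le M$ and $\|w(0)\|_1\le\delta$, then with probability at least $\frac12$ the solution is global and $\sup_te^{ct}\|w(t)\|_1<\infty$.
\item For $\eps=1$ and $Z(0)=U$, we set
\[
\pi_R(A,W)=\inf_{\|w(0)\|_1\le R}\PP\bigl(w\text{ is global and }\|w(t)\|_1\to0\bigr).
\]
\end{enumerate}
\end{definition}

In Section~\ref{s:base} we show that $(A_{\Gamma,\Gamma},0)$ is stable and has $\pi_R=1$ if $\Gamma$ is large. In Section~\ref{s:avg} we show that, on finite time intervals, one fast mode of noise acts like an increase of $\gamma_i$ by $\sigma^2/8$. In Section~\ref{s:infinite} we prove that the long-time properties survive when such an increment is replaced by the corresponding noise. Finitely many replacements lead to $A=-\Delta$, and a recurrence argument then covers all Leray solutions.

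\section{The Equation with Large Eddy Viscosity}\label{s:base}

\begin{proposition}\label{p:base}
For every $R>0$ there is $\Gamma>0$ such that $(A_{\Gamma,\Gamma},0)$ is stable and $\pi_R(A_{\Gamma,\Gamma},0)=1$.
\end{proposition}

\begin{proof}
A subscript $h$ refers to the first two coordinates. Let $\bar w$ be the average of $w$ over $x_3$, and put
\[
\tilde w=w-\bar w,\qquad w'=w-\bar w_3e_3,\qquad\chi=\partial_3w_3=-\dv_hw_h,\qquad\gamma=6\Gamma .
\]
By \eqref{e:sum}, $\langle Aw,w\rangle=\|w\|_1^2+\gamma\|\chi\|^2$. Poincar\'e's inequality in $x_3$ gives $\|\tilde w_3\|\le\|\chi\|$ and $\|\nabla\tilde w_3\|\le\|\nabla\chi\|$. The equation for $\bar w_3$ contains no pressure. Its energy identity, and the difference with that of $w$, read
\begin{align}
\tfrac12\partial_t\|\bar w_3\|^2+\|\nabla\bar w_3\|^2&=-\int\bar w_3\,\bar w_h\cdot\nabla_hZ_3+\eps\int\tilde w_3\,\tilde w_h\cdot\nabla_h\bar w_3,\label{e:en1}\\
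\tfrac12\partial_t\|w'\|^2+\|\nabla w'\|^2+\gamma\|\chi\|^2&=-\int\tilde w_3\,\tilde w_h\cdot\nabla_h(Z_3+\eps\bar w_3).\label{e:en2}
\end{align}

Suppose first that $\eps=0$. Here $Z(t)=U+e^{t\Delta}(Z(0)-U)$. The right hand side of \eqref{e:en2} is at most $\gamma\|\chi\|^2+\|\nabla Z\|_{L^\infty}^2\|w'\|^2/(4\gamma)$. For $\gamma\ge1+\|\nabla U\|_{L^\infty}^2$ we obtain
\[
\|w'(t)\|\le Ce^{-t/2+C\|Z(0)\|_5^2}\|w(0)\|.
\]
By \eqref{e:en1}, a bound of the same form holds for $\|w\|$. Finally,
\[
\tfrac12\partial_t\|w\|_1^2+\|w\|_2^2\le C\|Z\|_4\|w\|_1^2\le\tfrac14\|w\|_2^2+C\|Z\|_4^2\|w\|^2
\]
gives the same decay in $\HH^1$. This proves stability.

Now let $\eps=1$, $Z=U$ and $\|w(0)\|_1\le R$. Constants may depend on $R$ and $U$, but not on $\gamma$. Set
\[
\cY(t)=\sup_{s\le t}\|w(s)\|_1^2+\int_0^t\bigl(\|w\|_2^2+\gamma\|\nabla\chi\|^2\bigr),\qquad
\cR=\|\nabla\chi\|\,(1+\|w\|_1)\,\|w\|_2 .
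\]
We claim that $\cY(t)\le C$ as long as $\int_0^t\cR\le1$. Since $\int_0^t\cR\le\gamma^{-1/2}\cY(1+\cY^{1/2})$, continuity then shows that, for large $\gamma$, the solution is global and $\cY$ is bounded.

The integrals in \eqref{e:en1} and \eqref{e:en2} that contain $\tilde w_3$ are at most $C\cR$, since $H^1\subset L^4$. Using first \eqref{e:en2} and then \eqref{e:en1}, we find
\begin{equation}\label{e:step1}
\int_0^t\|w\|_1^2\le C .
\end{equation}
Next we use the inequality
\begin{equation}\label{e:aniso}
\int|\phi_0\phi_1\phi_2|\le C\bigl(\|\phi_0\|+\|\partial_3\phi_0\|\bigr)\prod_{j=1}^2\|\phi_j\|^{1/2}\bigl(\|\phi_j\|+\|\nabla_h\phi_j\|\bigr)^{1/2}.
\end{equation}
It follows by placing $\phi_0$ in $L^\infty_{x_3}L^2_{x_h}$ and applying the planar Ladyzhenskaya inequality to $\phi_1$ and $\phi_2$.

In the energy identity for $\nabla_hw$, the nonlinearity contributes the integral of $\sum_{k\le2}\sum_{i,j}\partial_kw_i\,\partial_iw_j\,\partial_kw_j$. With $M=\nabla_hw_h$, the terms with $i,j\le2$ add up to $\tr(M^TM^2)=(|M|^2-\det M)\tr M$, and $\tr M=-\chi$. All other terms contain a factor $\nabla_hw_3$. The sum is therefore bounded by
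\[
C\bigl(|\chi|+|\nabla_h\tilde w_3|+|\nabla_h\bar w_3|\bigr)|\nabla w|\,|\nabla_hw| .
\]
By \eqref{e:aniso}, the first two terms contribute at most $C\cR$. The third contributes at most $C\|\nabla_hw\|\,\|w\|_1\|\nabla\nabla_hw\|$, because $\|\nabla_hw\|\le\min(\|w\|_1,\|\nabla\nabla_hw\|)$. Hence
\[
\partial_t\|\nabla_hw\|^2+\|\nabla\nabla_hw\|^2\le C\|w\|_1^2\bigl(1+\|\nabla_hw\|^2\bigr)+C\cR ,
\]
and \eqref{e:step1} yields $\int_0^t\|\nabla\nabla_hw\|^2\le C$.

Since $|\chi|\le C|\nabla_hw|$, the full sum over $k\le3$ is bounded by $C|\nabla_hw|\,|\nabla w|^2$. Applying \eqref{e:aniso} with $\phi_0=\nabla_hw$, we get
\[
\partial_t\|w\|_1^2+\|w\|_2^2+\gamma\|\nabla\chi\|^2\le C\bigl(1+\|\nabla\nabla_hw\|^2\bigr)\|w\|_1^2 .
\]
Gronwall's lemma and \eqref{e:step1} prove the claim. Finally, $\|w\|_1^2$ is integrable on $[0,\infty)$ and its derivative is bounded above by an integrable function, so it tends to zero.
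\end{proof}

\section{Averaging Over One Fast Mode}\label{s:avg}

Throughout this section, $A=A_{\gamma_1,\gamma_2}$ and $A^+=A_{\gamma_1+\sigma^2/8,\gamma_2}$ are $\Gamma$-admissible, and $N\ge4$ is an integer. We add the noise $\sigma N^2\sin(Nx_1)e_3\,\beta$, where $\beta$ is a Brownian motion. Exchanging $x_1$ and $x_2$ gives the corresponding results for $\gamma_2$.

Put $\theta=Nx_1$ and define $r=(a,b)$ by
\begin{equation}\label{e:ab}
da=-N^2a\,dt+\sigma N\,d\beta,\qquad db=N^2(a-b)\,dt .
\end{equation}
We write $\rho=|r|$. The new noise creates the flow $\zeta=Na\sin\theta\,e_3$, while $b$ is an auxiliary variable. Equation \eqref{e:w} becomes
\begin{equation}\label{e:wN}
\partial_tw+Aw+2B(\zeta,w)=g,\qquad g=-2B(Z,w)-\eps B(w,w).
\end{equation}
In this section the initial conditions are deterministic, and $Z$ is a deterministic continuous path of parallel fields in $\HH^4$. Until Section~\ref{ss:ampl}, all constants, including those implied by $\lesssim$, depend only on $\Gamma$.

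\subsection{Removal of the $\mathcal O(N^2)$ coupling}

The solution has components of order one near the wave vectors $\pm Ne_1$, so it is not bounded in $\HH^1$ uniformly in $N$. We use instead the norm
\[
\|\phi\|_*^2=\sum_{\xi\in\mathbb Z^3}m(\xi)^2|\hat\phi(\xi)|^2,\qquad
m(\xi)=\max\bigl(1,\operatorname{dist}(\xi,N\mathbb Ze_1)\bigr)+\frac{|\xi|}N .
\]
For $\xi\neq0$ one has $|\xi|/N\le m(\xi)\le2|\xi|$, and $m(\xi)=(1+N^{-1})|\xi|$ if moreover $|\xi|\le N/4$.

\begin{lemma}\label{l:weight}
Multiplication by $\cos\theta$ or $\sin\theta$ has norm at most $2$ for $\|\cdot\|_*$. Multiplication by $Z_3$ or $\nabla Z_3$ has norm $\lesssim\|Z\|_4$. For $\phi$ of zero mean,
\[
\|\phi\otimes\phi\|_*\lesssim\|\hat\phi\|_{\ell^1}\|\phi\|_*,\qquad
\|\hat\phi\|_{\ell^1}\lesssim\|\phi\|_*^{1/4}\|\Lambda\phi\|_*^{3/4}.
\]
\end{lemma}

\begin{proof}
The first three claims follow from the inequalities $m(\xi\pm Ne_1)\le2m(\xi)$, $m(\xi+\eta)\le(1+2|\eta|)m(\xi)$ and $m(\xi+\eta)\le m(\xi)+m(\eta)$. For the last one it suffices to bound $\sum_{\xi\ne0}m(\xi)^{-2}|\xi|^{-3/2}$. Write $\xi=q+nNe_1$ with $|q_1|\le N/2$. The terms with $n=0$ are bounded by $|q|^{-7/2}$. For $n\ne0$ we have $|\xi|\ge\max(|q|,|n|N/2)$, so these terms add up to at most
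\[
C\sum_{n\ne0}(|n|N)^{-5/4}\sum_{|q_1|\le N/2}(1+|q|)^{-9/4}\lesssim N^{-1/4}.\qedhere
\]
\end{proof}

Let $\Pi$ be the projection onto the modes $|\xi|\le N/4$, and define
\[
Kw=P\bigl(\cos\theta\,(\Pi w)_1e_3\bigr),\qquad
Jw=P\bigl(\sin\theta\,\partial_3w+N\cos\theta\,(w-\Pi w)_1e_3\bigr).
\]
Then $2B(\zeta,w)=NaJw+N^2aKw$. The spectrum of $Kw$ lies in $3N/4\le|\xi|\le5N/4$, so that $\Pi K=K^2=KAK=0$. We remove the term $N^2aKw$ by the change of variables
\[
y=w+bKw,\qquad w=y-bKy,
\]
and we use the notation
\[
v=\Pi y=\Pi w,\qquad h=y-v,\qquad X=\|\Lambda v\|_*,\qquad H=N\|h\|_*,\qquad Y=\|\Lambda h\|_* .
\]
Note that $H\le4Y$.

\begin{lemma}\label{l:y}
With $Q=(A-N^2)K-KA$, one has
\begin{equation}\label{e:y}
\partial_ty+Ay=bQy-Na(I+bK)Jw+(I+bK)g .
\end{equation}
Furthermore $\Pi Q=0$, and
\begin{equation}\label{e:opbounds}
\|Qy\|_*\lesssim NX,\qquad\|Jw\|_*\lesssim(1+|b|)X+Y,\qquad N\|\Lambda^{-1}\Pi Jw\|_*\lesssim H+|b|X .
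\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{e:y} follows from $\partial_ty=(I+bK)\partial_tw+N^2(a-b)Kw$ and $Kw=Ky$. For $0<|q|\le N/4$ put $q^\pm=q\pm Ne_1$. Then
\begin{equation}\label{e:side}
\widehat{Ky}(q^\pm)=\tfrac12\hat v_1(q)P(q^\pm)e_3,\qquad
P(q^\pm)e_3=e_3-\frac{q_3\,q^\pm}{|q^\pm|^2}=e_3+\mathcal O(|q|/N).
\end{equation}
Since $|E_i(\xi)|\lesssim|\xi_3||\xi|$, we have $|A(q^\pm)-N^2|\lesssim N|q|$, which gives the first bound. By \eqref{e:side}, $\|\partial_3Ky\|_*+N\|(Ky)_1\|_*\lesssim X$, which gives the second.

For the third, note that $\Pi Jw=\Pi P\dv\bigl(\sin\theta\,(e_3\otimes w+w\otimes e_3)\bigr)$. In Fourier variables,
\begin{equation}\label{e:stress}
N\widehat{Jw}(q)=-\tfrac12P(q)\bigl(q_3\,d+(q\cdot d)e_3\bigr),\qquad d=N\bigl(\hat w(q^+)-\hat w(q^-)\bigr).
\end{equation}
The leading terms of \eqref{e:side} cancel in $d$. Therefore $|d|\lesssim N|\hat h(q^+)|+N|\hat h(q^-)|+|b||q||\hat v(q)|$, and the bound follows.
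\end{proof}

\subsection{An energy estimate that is uniform in $N$}

For a constant $\kappa\ge8$ to be chosen, let $G=e^{\kappa\rho^2}$ and $G_1=(1+b^2)G$. Define
\[
S=G_1X^2+GH^2,\qquad V=\|v\|_*^2+N^{-2}S,\qquad\cD=(1+\rho^2)S+GY^2 .
\]
Directly from these definitions,
\begin{equation}\label{e:compare}
\|y\|_*^2\le V\le\|v\|_*^2+N^{-2}\cD,\qquad\|w\|_1^2\lesssim N^4V,\qquad V\le8\|w\|_1^2\ \text{ if }r=0 .
\end{equation}
When $\rho$ is large, the weights $G$ and $G_1$ have a strongly negative drift. This compensates for the instability of $\zeta$.

\begin{proposition}\label{p:energy}
There are $\kappa,\sigma_0,c,C>0$, depending only on $\Gamma$, such that for $0\le\sigma\le\sigma_0$ and up to the explosion time,
\begin{equation}\label{e:dV}
dV\le\bigl(-c\cD+C(\|Z\|_4^2+\Phi)V\bigr)\,dt+d\mathcal M,\qquad\Phi=\eps^8G^8V^4,
\end{equation}
where $\mathcal M$ is a continuous local martingale. Moreover, $\sup_t\E\,G(t)^{16}\le G(0)^{16}+C$.
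\end{proposition}

\begin{proof}
The generator of $r$ is $N^2\cL$, with $\cL=-a\partial_a+(a-b)\partial_b+\frac12\sigma^2\partial_a^2$. If $\kappa\sigma^2\le\frac14$, then
\begin{equation}\label{e:LG}
\cL G\le\bigl(\kappa\sigma^2-\tfrac12\kappa\rho^2\bigr)G,\qquad
\cL G_1\le\bigl(\kappa\sigma^2-\tfrac12\kappa\rho^2+\rho^2\bigr)G_1 .
\end{equation}
With $\Theta=1+G_1N^{-2}\Lambda^2$, the drift of $V$ equals
\[
(\cL G_1)X^2+(\cL G)H^2+2\langle\partial_tv,\Theta v\rangle_*+2G\langle\partial_th,h\rangle_* .
\]
We insert \eqref{e:y} and use that $1\le\Theta\le2G_1$ on the range of $\Pi$.

\emph{Terms without $g$.} By \eqref{e:coercive}, the operator $A$ contributes at most $-X^2-GY^2$. By \eqref{e:opbounds}, the terms containing $Q$ or $J$ contribute at most a constant times
\[
G_1|a|\bigl(H+|b|X\bigr)X+GH\Bigl(|b|X+|a|\bigl((1+|b|)X+Y\bigr)+|ab|\bigl(H+|b|X\bigr)\Bigr).
\]
We have $(1+b^2)^{1/2}GHX\le S$ and $C\rho GHY\le\frac12GY^2+C'\rho^2S$. Together with \eqref{e:LG}, this bounds the total by
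\[
-X^2-\tfrac12GY^2+\bigl(C_0\rho+C_0\rho^2+\kappa\sigma^2-\tfrac12\kappa\rho^2\bigr)S,
\]
where $C_0$ does not depend on $\kappa$ or $\sigma$. Choose $\kappa\ge8$ with $\kappa/4\ge C_0+100C_0^2$, and then $\sigma_0$ with $\kappa\sigma_0^2=\frac1{400}$. The bracket is then at most $\frac1{200}-\frac14\kappa\rho^2$. After adding $\cD/200$, we are left with at most
\[
-X^2-\tfrac14GY^2+\bigl(\tfrac1{100}-\tfrac18\kappa\rho^2\bigr)S .
\]
This is nonpositive if $\kappa\rho^2\ge1$. It is also nonpositive if $\kappa\rho^2\le1$, because then $S\le6X^2+16GY^2$. The terms without $g$ thus contribute at most $-\cD/200$.

\emph{The term $g_1=B(Z,w)$.} Lemma~\ref{l:weight} and \eqref{e:parallel} give
\[
\|g_1\|_*\lesssim\|Z\|_4\bigl((1+|b|)X+Y\bigr),\qquad
\|\Pi g_1\|_*\lesssim\|Z\|_4\bigl((1+|b|)X+H\bigr).
\]
In the second bound we used the divergence form of $B(Z,h)$. It follows that
\[
\|\Theta^{1/2}\Pi g_1\|_*+G^{1/2}\|(I-\Pi+bK)g_1\|_*\lesssim G_1^{1/2}\|\Pi g_1\|_*+G^{1/2}\|g_1\|_*\lesssim\|Z\|_4\cD^{1/2}.
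\]
The contribution to the drift is therefore $\lesssim\|Z\|_4\cD^{1/2}V^{1/2}$.

\emph{The term $g_2=\eps B(w,w)$.} The operator $K$ is bounded for $\|\cdot\|_*$ and for the $\ell^1$ norm of the Fourier coefficients. By Lemma~\ref{l:weight},
\[
\|\Lambda^{-1}g_2\|_*\lesssim\eps(1+b^2)\|y\|_*^{5/4}\|\Lambda y\|_*^{3/4}\le\eps(1+b^2)V^{5/8}\cD^{3/8}.
\]
The contribution to the drift is at most a constant times
\[
\|\Lambda^{-1}g_2\|_*\bigl(G_1X+GY+|b|GH\bigr)\lesssim\|\Lambda^{-1}g_2\|_*\,G_1^{1/2}\cD^{1/2}\lesssim\eps GV^{5/8}\cD^{7/8}.
\]

Young's inequality now gives \eqref{e:dV}. The first bound in \eqref{e:LG} also holds with $16\kappa$ in place of $\kappa$. Hence $\cL G^{16}\le C-G^{16}$, which proves the last claim.
\end{proof}

From now on $\sigma\le\sigma_0$. Put $I(t)=\int_0^t(\|Z\|_4^2+\Phi)$. By \eqref{e:dV},
\begin{equation}\label{e:super}
e^{-CI(t)}V(t)+c\int_0^te^{-CI}\cD
\end{equation}
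is a nonnegative local supermartingale. In view of \eqref{e:compare}, the solution cannot explode while $I$ stays bounded. Let
\[
\tau=\inf\Bigl\{t:\int_0^t\Phi\ge1\Bigr\},\qquad\tilde V(t)=V(t)\mathbf 1_{t<\tau}.
\]
The maximal inequality for nonnegative supermartingales has the following consequence.

\begin{corollary}\label{c:moment}
For $0<p\le\frac12$ and $s\le t$,
\[
\E\Bigl(\sup_{[s,t]}\tilde V^p\Bigm|\cF_s\Bigr)\le C\exp\Bigl(Cp\int_s^t\|Z\|_4^2\Bigr)\tilde V(s)^p .
\]
\end{corollary}

\subsection{The amplitude equation}\label{ss:ampl}

We can now identify the limit of the slow modes. The dependence of $w$, $v$, $r$ and $V$ on $N$ is left implicit.

\begin{theorem}\label{t:avg}
Fix $T>0$. Consider \eqref{e:wN} along a sequence $N\to\infty$, with coefficients $\eps_N\to\eps$ and $Z^N\to Z$ in $C([0,T],\HH^4)$. Suppose that $\rho(0)+V(0)$ is bounded and that $v(0)$ converges weakly to $v_0$ in $\HH^1$. Suppose also that the solution of
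\begin{equation}\label{e:ampl}
\partial_tv^\star+A^+v^\star+2B(Z,v^\star)+\eps B(v^\star,v^\star)=0,\qquad v^\star(0)=v_0,
\end{equation}
exists on $[0,T]$. Then $w$ exists on $[0,T]$ with probability tending to one, and
\[
\int_0^T\Bigl(\|v-v^\star\|_1^2+\bigl|V-\|v^\star\|_1^2\bigr|\Bigr)\,dt\to0\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}
\emph{A priori bounds.} Let $L=1+\int_0^T\|v^\star\|_1^{16}$ and $\vartheta=T\wedge\inf\{t:\int_0^tV^8\ge L\}$. Then $\int_0^\vartheta\Phi\le(L\int_0^TG^{16})^{1/2}$ is bounded in probability. By \eqref{e:super}, the solution exists on $[0,\vartheta]$ and
\begin{equation}\label{e:tight}
\sup_{[0,\vartheta]}V+\int_0^\vartheta\cD\quad\text{is bounded in probability.}
\end{equation}
In particular, $v$ is bounded in probability in $L^\infty\HH^1\cap L^2\HH^2$. For fixed $q\in\mathbb Z^3\setminus\{0\}$ and $N\ge4|q|$, formula \eqref{e:stress} gives
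\begin{equation}\label{e:slow}
\partial_t\hat v+A(q)\hat v=\tfrac12P(q)\bigl(q_3\,ad+(q\cdot ad)e_3\bigr)+\hat g(q),
\end{equation}
where $\hat v=\hat v(q)$. Thus $\partial_t\hat v$ is bounded in probability in $L^2(0,\vartheta)$.

We write $\phi\approx\phi'$ if $\sup_{t\le\vartheta}|\int_0^t(\phi-\phi')|\to0$ in probability. The symbol $\cE$ stands for any quantity bounded by $C_qN^{-1}(1+\rho)^C(1+V)(1+\cD^{1/2})$. By \eqref{e:tight}, $\cE\approx0$.

Let $\psi$ be the Fourier coefficient of $v_1^2$ at $q$. For $\phi=\hat v$ or $\phi=\psi$, we claim that
\begin{equation}\label{e:means}
a^2\phi\approx\tfrac12\sigma^2\phi,\qquad ab\,\phi\approx b^2\phi\approx\tfrac14\sigma^2\phi .
\end{equation}
For $\phi=1$ this follows from It\^o's formula, since $\cL a^2=\sigma^2-2a^2$, $\cL(ab)=a^2-2ab$ and $\cL b^2=2ab-2b^2$. Integration by parts extends it to polynomials in finitely many Fourier coefficients of $v$. These approximate $\psi$ uniformly on bounded sets of $\HH^1$, which proves the claim.

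\emph{The side bands.} By \eqref{e:side}, $P(q^\pm)e_3=e_3\mp q_3e_1/N+\mathcal O(N^{-2})$. Therefore
\begin{equation}\label{e:dD}
d=D+bq_3\hat v_1e_1+\cE,\qquad D=N\bigl(\hat h(q^+)-\hat h(q^-)\bigr),
\end{equation}
and
\begin{equation}\label{e:wexp}
w=v-b\cos\theta\,v_1e_3+\cE\qquad\text{in }L^2 .
\end{equation}
We evaluate \eqref{e:y} at $q^\pm$ and divide by $N$. The individual terms are
\begin{align*}
N^{-1}A(q^\pm)\hat h(q^\pm)&=N\hat h(q^\pm)+\cE,&
N^{-1}b\,\widehat{Qy}(q^\pm)&=\pm bq_1\hat v_1e_3+\cE,\\
a\,\widehat{Jw}(q^\pm)&=\pm\tfrac12aq_3(\hat v-\hat v_1e_1)+\cE,&
N^{-1}\hat g(q^\pm)&=\pm\tfrac i2\eps_Nb\psi e_3+\cE .
\end{align*}
For the first line we used $|q^\pm|^2=N^2\pm2Nq_1+\mathcal O(1)$, $E_j(q^\pm)=\mathcal O(N)$ and $E_j(q^\pm)e_3=q_3^2e_3$. In $\widehat{Jw}(q^\pm)$, the modes $q\pm2Ne_1$ contribute only $\cE$, because incompressibility gives $N|\hat h_1|\le C_q|\hat h|$ there. In $N^{-1}\hat g(q^\pm)$, the only term that is not of the form $\cE$ is $\mp i\eps_NP(q^\pm)\widehat{w_1w}(q^\pm)$. It is computed from \eqref{e:wexp}, noting that the spectrum of $v\otimes v$ lies in $|\xi|\le N/2$. The two remaining terms, coming from $abKJw$ and $N^{-1}bKg$, are of the form $\cE$.

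Subtracting the equations at $q^+$ and $q^-$, we arrive at
\[
N^{-2}\partial_tD=-D+\Sigma+\cE,\qquad
\Sigma=2bq_1\hat v_1e_3-aq_3(\hat v-\hat v_1e_1)+i\eps_Nb\psi e_3 .
\]
It\^o's formula gives
\[
N^{-2}\bigl[aD\bigr]_0^t=\int_0^t(-2aD+a\Sigma+\cE)+\frac\sigma N\int_0^tD\,d\beta .
\]
Since $|aD|\lesssim NV^{1/2}$ and $|D|\lesssim H$, the left hand side and the martingale tend to zero uniformly on $[0,\vartheta]$, in probability. So $aD\approx\frac12a\Sigma$, and \eqref{e:means} and \eqref{e:dD} yield
\[
ad\approx\tfrac14\sigma^2\bigl(q_1\hat v_1e_3-q_3\hat v+2q_3\hat v_1e_1\bigr)+\tfrac i8\eps\sigma^2\psi e_3 .
\]

\emph{The limit.} As $q\cdot\hat v=0$, the first term on the right of \eqref{e:slow} satisfies
\[
\tfrac12P(q)\bigl(q_3\,ad+(q\cdot ad)e_3\bigr)\approx-\tfrac18\sigma^2P(q)E_1(q)\hat v+\tfrac i8\eps\sigma^2q_3\psi P(q)e_3 .
\]
For the second term, \eqref{e:wexp} shows that
\[
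\widehat{w\otimes w}(q)=\widehat{v\otimes v}(q)+\tfrac12b^2\psi\,e_3\otimes e_3+\cE .
\]
The coefficient of $B(Z^N,w-v)$ at $q$ involves only modes of $Z^N$ of size at least $N/4-|q|$, so it is of the form $\cE$. Hence
\[
\hat g(q)\approx-\bigl(2B(Z,v)+\eps B(v,v)\bigr)^\wedge(q)-\tfrac i8\eps\sigma^2q_3\psi P(q)e_3 .
\]
The two terms containing $\psi$ cancel. Thus every Fourier coefficient of $v$ satisfies the integrated form of \eqref{e:ampl}, up to an error that tends to zero uniformly on $[0,\vartheta]$, in probability.

Suppose that $\PP(\int_0^\vartheta\|v-v^\star\|_1^2>\eta)>\eta$ along a subsequence, for some $\eta>0$. After a further extraction, we can pick one sample point in each of these events so that, along the chosen points, all the above bounds hold and all the errors tend to zero. The Arzel\`a--Ascoli theorem and the bound in $L^2\HH^2$ then give a subsequence along which $\vartheta$ converges and $v\mathbf 1_{[0,\vartheta]}$ converges in $L^2\HH^1$. The limit solves \eqref{e:ampl} in $L^\infty\HH^1\cap L^2\HH^2$ up to the limiting time, so it equals $v^\star$. This is a contradiction.

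By \eqref{e:compare} and \eqref{e:tight}, the claimed convergence therefore holds on $[0,\vartheta]$. It implies that $\int_0^\vartheta V^8\le L-\frac12$, and hence $\vartheta=T$, with probability tending to one.
\end{proof}

\section{Passage to Infinite Times}\label{s:infinite}

We keep $A$, $A^+$ and $\sigma\in[0,\sigma_0]$ as in Section~\ref{s:avg}. Let $W$ and $W'$ be shear noises with disjoint sets of wave numbers, such that $W$, $W'$ and $\beta$ are independent. We assume that $(A^+,W)$ is stable.

In \eqref{e:wN} we now take for $Z$ the solution of \eqref{e:OU} driven by $W+\mu W'$, where $\mu\in[0,1]$. The results of Section~\ref{s:avg} apply conditionally on $(W,W')$. Constants may depend on $A^+$, $\Gamma$, $f$, $W$ and $W'$, but not on $N$ or $\mu$.

\subsection{A contraction estimate}

Let $\Psi=\exp\bigl(\lambda(\|Z\|_5^2+\rho^2)\bigr)$. If $\lambda>0$ is small enough, then for $T\ge3$ and all initial conditions,
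\begin{equation}\label{e:gauss}
\E\Psi(T)^2\le C\Psi(0)^{1/4},\qquad
\E\exp\Bigl(\frac\lambda8\int_0^T\|Z\|_5^2\Bigr)\le e^{CT}\Psi(0)^{1/4}.
\end{equation}
For the first bound, write $(Z,r)(T)$ as a linear function of the initial condition plus a Gaussian variable with bounded second moment. The linear map has squared norm at most $e^{-T}\le\frac1{16}$, and Fernique's theorem applies to the Gaussian part. For the second, note that $d\|Z\|_5^2\le(C-\|Z\|_5^2)\,dt+d\mathcal M'$ with $d\langle\mathcal M'\rangle\le C\|Z\|_5^2\,dt$. Hence $\exp\frac\lambda4\bigl(\|Z(t)\|_5^2+\frac12\int_0^t\|Z\|_5^2-Ct\bigr)$ is a supermartingale. We fix such a $\lambda$.

\begin{lemma}\label{l:contract}
There are $p\in(0,\frac18]$, $T\ge3$ and $\delta\in(0,\frac14)$ such that $\cV=\tilde V^p\Psi$ satisfies
\[
\E\cV(T)\le\tfrac12\cV(0)
\]
whenever $N\ge1/\delta$, $\mu\le\delta$ and $\eps^2V(0)\le\delta$, for arbitrary $Z(0)$ and $r(0)$.
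\end{lemma}

\begin{proof}
Dividing $w$ by $V(0)^{1/2}$ and multiplying $\eps$ by the same number leaves $\Phi$ unchanged. We may thus assume that $V(0)=1$ and $\eps^2\le\delta$.

We take $p$ so small that the following two bounds hold. By Corollary~\ref{c:moment} and \eqref{e:gauss},
\begin{equation}\label{e:crude}
\E\sup_{[0,T]}\tilde V^{4p}\le Ce^{CT}\Psi(0)^{1/4}.
\end{equation}
By the stability of $(A^+,W)$ and Jensen's inequality, the solution of \eqref{e:ampl} with $\eps=\mu=0$ and $\|v_0\|_1\le1$ satisfies
\begin{equation}\label{e:limstab}
\E\|v^\star(kT_0)\|_1^{4p}\le C2^{-4pk/p_0}e^{\lambda\|Z(0)\|_5^2/4}.
\end{equation}
Let $T=kT_0\ge3$, with $k$ to be chosen. By the Cauchy--Schwarz inequality and \eqref{e:gauss},
\begin{equation}\label{e:CS}
\E\cV(T)\le C\Psi(0)^{1/8}\bigl(\E\tilde V(T)^{2p}\bigr)^{1/2}.
\end{equation}
By \eqref{e:crude} this is at most $C_T\Psi(0)^{1/4}$. Since $\cV(0)=\Psi(0)$, the claim holds when $\Psi(0)$ is large.

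Suppose that the claim fails for this $T$ and every $\delta$. Then it fails along a sequence with $N\to\infty$, $\mu\to0$, $\eps\to0$ and $\Psi(0)$ bounded. After extraction, $\Psi(0)$ tends to some $\Psi_\infty\ge1$, $Z(0)$ converges in $\HH^4$ and weakly in $\HH^5$, and $v(0)$ converges weakly to some $v_0$ with $\|v_0\|_1\le1$. The paths $Z$ then converge almost surely in $C([0,T],\HH^4)$, so Theorem~\ref{t:avg} applies conditionally on $(W,W')$.

Write $\E'$ for this conditional expectation. Corollary~\ref{c:moment} with exponent $4p$ gives uniform integrability, so for $0<t<T$,
\[
\limsup\int_{T-t}^T\E'\tilde V(s)^{2p}\,ds\le\int_{T-t}^T\|v^\star(s)\|_1^{4p}\,ds .
\]
We apply Corollary~\ref{c:moment} on $[s,T]$, average over $s\in[T-t,T]$, and let $t\to0$. This gives
\[
\limsup\E'\tilde V(T)^{2p}\le C\|v^\star(T)\|_1^{4p},
\]
with $C$ independent of $T$. By \eqref{e:crude}, the random variables $\E'\tilde V(T)^{2p}$ are bounded in $L^2$, so we may take expectations. Using \eqref{e:limstab} and \eqref{e:CS}, we conclude that
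\[
\tfrac12\Psi_\infty\le\limsup\E\cV(T)\le C_12^{-2pk/p_0}\Psi_\infty^{1/4},
\]
where $C_1$ does not depend on $k$. This is impossible if $k$ was chosen large enough.
\end{proof}

\begin{corollary}\label{c:local}
Let $\eps=1$. There is $c>0$ such that, for all $M,\eta>0$, some $\delta'>0$ has the following property, uniformly in $N\ge1/\delta$ and $\mu\le\delta$. If $\|Z(0)\|_5+\rho(0)\le M$ and $V(0)\le\delta'$, then with probability at least $1-\eta$ the solution is global and $\sup_te^{ct}V(t)<\infty$.
\end{corollary}

\begin{proof}
Let $\tau'=\tau\wedge\inf\{t:V(t)\ge\delta\}$. Lemma~\ref{l:contract} and the Markov property of $(Z,r,w)$ give
\[
\E\bigl(\cV(kT)\mathbf 1_{kT<\tau'}\bigr)\le2^{-k}\cV(0).
\]
Define $c$ by $e^{cpT}=\sqrt2$, and let $\Xi=\sup_{t<\tau'}e^{ct}V(t)$. Applying \eqref{e:crude} on each interval $[kT,(k+1)T]$ and summing over $k$, we get $\E\,\Xi^p\le C\cV(0)$.

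If $V(0)<\delta$ and $\tau'<\infty$, then either $\Xi\ge\delta$ or
\[
1=\int_0^{\tau'}\Phi\le\Xi^4\int_0^\infty e^{-4ct}G^8\,dt .
\]
By Proposition~\ref{p:energy}, the last integral has expectation bounded in terms of $M$. Hence $\PP(\tau'<\infty)\le\eta$ if $\delta'$ is small.
\end{proof}

\subsection{Iteration over the scales}

\begin{proposition}\label{p:step}
Let $R,\eta>0$ and $\tilde W=W+\mu W'+\sigma N^2\sin(Nx_1)e_3\,\beta$. For all sufficiently large $N$ and all sufficiently small $\mu\ge0$, the pair $(A,\tilde W)$ is stable and locally attracting, and
\[
\pi_R(A,\tilde W)\ge\pi_R(A^+,W)-\eta .
\]
\end{proposition}

\begin{proof}
Take $r(0)=0$. Then $Z+\zeta$ solves \eqref{e:OU} with noise $\tilde W$, and \eqref{e:wN} is equation \eqref{e:w} for the pair $(A,\tilde W)$. For $\eps=0$ we have $\tau=\infty$, and Lemma~\ref{l:contract} gives $\E\cV(kT)\le2^{-k}\cV(0)$. By \eqref{e:compare} this is stability, with a constant that depends on $N$. Local attraction follows in the same way from Corollary~\ref{c:local}.

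Let $\eps=1$, $Z(0)=U$ and $\pi=\pi_R(A^+,W)$. If the last claim fails, there is a sequence with $N\to\infty$, $\mu\to0$ and $\|w(0)\|_1\le R$ along which the probability that $w$ is global and tends to zero is less than $\pi-\eta$. We may assume that $w(0)$ converges weakly to some $v_0$, with $\|v_0\|_1\le R$. Let $v^\star$ solve \eqref{e:ampl} with $\mu=0$.

Choose $M$ such that $\PP(\|Z(t)\|_5+\rho(t)>M)\le\eta/4$ for all $t$, $N$ and $\mu$. Let $\delta'$ be given by Corollary~\ref{c:local} for $M$ and $\eta/4$. If $T'$ is large, then with probability at least $\pi-\eta/4$ the solution $v^\star$ is global and $\|v^\star\|_1^2\le\delta'/2$ on $[T'-1,T']$. Theorem~\ref{t:avg} then gives
\[
\liminf\int_{T'-1}^{T'}\PP\bigl(w\text{ exists on }[0,t]\text{ and }V(t)\le\delta'\bigr)\,dt\ge\pi-\eta/4 .
\]
For each $N$, pick a time at which the integrand is at least its average, and apply Corollary~\ref{c:local} from that time on. The probability that $w$ is global and tends to zero then has lower limit at least $\pi-3\eta/4$, a contradiction.
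\end{proof}

\begin{theorem}\label{t:iterate}
For all $R,\eta,N_0>0$ there is a shear noise $W$ with wave numbers above $N_0$ such that $(-\Delta,W)$ is stable and $\pi_R(-\Delta,W)\ge1-\eta$. Its coefficients are $\alpha_j=\sigma N_j^2$, where $\sigma$ and the number of modes depend only on $R$ and $f$.
\end{theorem}

\begin{proof}
Take $\Gamma$ from Proposition~\ref{p:base} and $\sigma_0$ from Proposition~\ref{p:energy}. Choose $n$ so large that $\sigma^2=8\Gamma/n$ satisfies $\sigma\le\sigma_0$ and $\sigma^2/8\le\frac1{10}$.

Starting from $A_{\Gamma,\Gamma}$, decrease $\gamma_1$ and $\gamma_2$ alternately by $\sigma^2/8$. All operators obtained in this way are $\Gamma$-admissible, and after $2n$ steps we reach $A_{0,0}=-\Delta$. At each step we apply Proposition~\ref{p:step}, or its version for $x_2$, with $W'=0$, with $\eta/(2n)$ in place of $\eta$, and with $N$ larger than $N_0$ and all wave numbers used before.
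\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Choice of the noise.} By Theorem~\ref{t:iterate} with $R=1$, there is a shear noise $W^1$ with wave numbers above $N_0$ such that $(-\Delta,W^1)$ is stable. Put
\[
M^2=2\bigl(\|f\|^2+\tr W^1+1\bigr),\qquad R=M+\|U\|_1 .
\]
By the same theorem, there is an independent shear noise $W'$, with wave numbers above those of $W^1$, such that $\pi_R(-\Delta,W')>0$.

Now apply Proposition~\ref{p:step} with $\sigma=0$ and $A=A^+=-\Delta$. It provides $\mu>0$ such that $\mu^2\tr W'\le1$ and such that, for
\[
W=W^1+\mu W',
\]
the pair $(-\Delta,W)$ is stable and locally attracting. Let $c\le1$ and $\delta$ be as in the definition of local attraction, for the bound $\|Z(0)\|_5\le\|U\|_5+1$.

\emph{Uniform accessibility.} We claim that there is $\pi_0>0$ such that, whenever $\|u(0)\|_1\le M$, the strong solution of \eqref{e:NS} is global and satisfies the inequality in \eqref{e:main} with probability at least $\pi_0$.

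Fix $w(0)$ with $\|w(0)\|_1\le R$, and consider first the noise $W'$. With positive probability, $w$ is global and tends to zero. Almost surely, the finite-dimensional Ornstein--Uhlenbeck process $Z-U$ returns to the open unit ball of $\HH^5$ at arbitrarily large times. Hence there are a time $T>0$ and a deterministic continuous path $Z$, with $Z(0)=U$ and $Z-U$ in the span of the modes of $W'$, for which the solution of \eqref{e:w} exists on $[0,T]$ and
\begin{equation}\label{e:target}
\|w(T)\|_1<\delta,\qquad\|Z(T)-U\|_5<1 .
\end{equation}

These properties persist for all paths close to $Z$ in $C([0,T],\HH^5)$ and all initial conditions in a weak neighbourhood of $w(0)$ in the ball of radius $R$. Indeed, take a sequence of paths and initial conditions that converge in this sense. On a short interval the solutions are bounded in $L^\infty\HH^1\cap L^2\HH^2$, and they converge in $\HH^0$ by Gronwall's lemma. Along a subsequence they therefore converge in $\HH^1$ at some time, and continuous dependence applies from then on.

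Under the noise $W$, the process $Z-U$ is a nondegenerate Ornstein--Uhlenbeck process in the span of all the modes of $W$. Its support consists of all continuous paths in this span that start from zero. So \eqref{e:target} holds with a probability that is bounded below on a weak neighbourhood of $w(0)$. Finitely many such neighbourhoods cover the ball. The claim follows from local attraction and the Markov property of strong solutions.

\emph{Recurrence.} Let $u$ be a Leray solution. By \eqref{e:energyineq},
\[
\int_0^t\|u\|_1^2\le\|u(0)\|^2+t\bigl(\|f\|^2+\tr W\bigr)+2\int_0^t\langle u,dW\rangle .
\]
The quadratic variation of the last term is at most $C\int_0^t\|u\|_1^2$. The law of large numbers for local martingales gives $\limsup t^{-1}\int_0^t\|u\|_1^2\le M^2/2$, and thus
\begin{equation}\label{e:rec}
\liminf_{t\to\infty}\frac1t\int_0^t\mathbf 1_{\|u(s)\|_1\le M}\,ds\ge\frac12\qquad\text{almost surely.}
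\end{equation}

\emph{Conclusion.} Let $\Omega_0$ be the event that the inequality in \eqref{e:main} holds. It does not change if $Z$ is restarted from $U$ at a time $s$, since this alters $Z(t)$ by $\mathcal O(e^{-t})$.

By Fubini's theorem, for almost every deterministic $s$, inequality \eqref{e:energyineq} holds almost surely for all $t\ge s$. It\^o's formula for $\langle u,Z\rangle$ and $\|Z\|^2$ turns it into the pathwise energy inequality for the weak solution $u-Z$ of \eqref{e:w}. By weak--strong uniqueness \cite{RRS}, a weak solution satisfying this inequality agrees with the strong solution issued from the same datum for as long as the latter exists. The increments of $W$ after time $s$ are independent of $\cF_s$. Therefore, for almost every $s$,
\[
\PP(\Omega_0\mid\cF_s)\ge\pi_0\mathbf 1_{\|u(s)\|_1\le M}.
\]
As $s\to\infty$, the left hand side converges to $\mathbf 1_{\Omega_0}$ in $L^1$. By \eqref{e:rec} and Fatou's lemma,
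\[
\frac{\pi_0}2\,\PP(\Omega_0^c)\le\liminf_{t\to\infty}\frac1t\int_0^t\E\bigl(\mathbf 1_{\Omega_0^c}\PP(\Omega_0\mid\cF_s)\bigr)\,ds=0 .
\]
This proves \eqref{e:main}. After a finite time $u$ is thus locally bounded in $\HH^1$, so it is strong and smooth in space. If $u$ is stationary, its law is the limit of the laws of $Z(t+\cdot)$ as $t\to\infty$, which is the law of the stationary solution of \eqref{e:OU}.
\end{proof}

To justify Remark~\ref{r:small}, note that the modes of $W^1$ contribute at most $\frac14\sigma^2\sum_jN_j^{2-2s}$ to $\E\|Z-U\|_{-s}^2$. Their number and $\sigma$ do not depend on $N_0$. It therefore suffices to take $N_0$ large and then $\mu$ small.

\section{Application: The Kolmogorov Flow}\label{s:appl}

We return to \eqref{e:kolm}, for which $f=\sin(kx_1)e_3$ and $U=f/(\nu k^2)$. Since $k\ge2$, the torus supports disturbances whose wavelength along the flow exceeds the period of $U$. By the theorem of Meshalkin and Sinai \cite{MS}, the linearisation around $U$ then has exponentially growing solutions for all small $\nu$. Noise on modes far above $k$ removes all of them.

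\begin{theorem}
Let $\nu>0$ and $N_0\ge k\ge2$. There exist a shear noise $W$ with wave numbers above $N_0$ and a constant $c>0$ such that the following statements hold for \eqref{e:kolm}.
\begin{enumerate}
\item For every initial condition in $\HH^1$, the solution $w$ of the equation linearised around $Z$ satisfies $\limsup_{t\to\infty}t^{-1}\log\|w(t)\|_1\le-c$ almost surely.
\item For every Leray solution, the projection of $u(t)$ onto the modes $|\xi|\le N_0$ converges almost surely and exponentially fast to $U$.
\item Every stationary Leray solution has the law of
\[
\frac{\sin(kx_1)}{\nu k^2}\,e_3+\sum_j\alpha_j\sin(N_jx_{i_j})\,e_3\int_{-\infty}^te^{-\nu N_j^2(t-s)}\,d\beta_j(s).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the noise constructed in the proof of Theorem~\ref{t:main}. The last two statements follow from that theorem, because $Z-U$ contains no mode with $|\xi|\le N_0$.

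For the first, recall that after rescaling to $\nu=1$ the pair $(-\Delta,W)$ is stable. Chebyshev's inequality and the Borel--Cantelli lemma give almost sure exponential decay along the times $\ell T_0$, $\ell\in\mathbb N$, at a rate independent of $w(0)$. Between $\ell T_0$ and $(\ell+1)T_0$, the quantity $\log\|w\|_1$ increases by at most $C\int_{\ell T_0}^{(\ell+1)T_0}\|Z\|_4$, which is almost surely $o(\ell)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Agr} A.~Agresti. On the absence of blow-up in the 3D Navier--Stokes equations with transport noise. arXiv:2607.15140 (2026).
\bibitem{AV} S.~Armstrong and V.~Vicol. Anomalous diffusion by fractal homogenization. \emph{Ann. PDE} \textbf{11} (2025).
\bibitem{ACW} L.~Arnold, H.~Crauel and V.~Wihstutz. Stabilization of linear systems by noise. \emph{SIAM J. Control Optim.} \textbf{21} (1983).
\bibitem{BHP} D.~Bl\"omker, M.~Hairer and G.~A.~Pavliotis. Multiscale analysis for stochastic partial differential equations with quadratic nonlinearities. \emph{Nonlinearity} \textbf{20} (2007).
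\bibitem{BK} F.~Brandt and I.~Kukavica. Regularizing the Navier--Stokes equations by one noise component. arXiv:2611.02557 (2026).
\bibitem{Che} W.~Chen. Regularizing the Navier--Stokes equations via additive type noise plus small linear multiplicative noise. arXiv:2610.38018 (2026).
\bibitem{CB} C.~Cossu and L.~Brandt. Stabilization of Tollmien--Schlichting waves by finite amplitude optimal streaks in the Blasius boundary layer. \emph{Phys. Fluids} \textbf{14} (2002).
\bibitem{CZH} M.~Coti Zelati and M.~Hairer. A noise-induced transition in the Lorenz system. \emph{Comm. Math. Phys.} \textbf{383} (2021).
\bibitem{DPD} G.~Da Prato and A.~Debussche. Ergodicity for the 3D stochastic Navier--Stokes equations. \emph{J. Math. Pures Appl.} \textbf{82} (2003).
\bibitem{DP} A.~Debussche and U.~Pappalettera. Second order perturbation theory of two-scale systems in fluid dynamics. \emph{J. Eur. Math. Soc.} \textbf{28} (2026).
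\bibitem{DF} B.~Dubrulle and U.~Frisch. Eddy viscosity of parity-invariant flow. \emph{Phys. Rev. A} \textbf{43} (1991).
\bibitem{FG} F.~Flandoli and D.~Gatarek. Martingale and stationary solutions for stochastic Navier--Stokes equations. \emph{Probab. Theory Related Fields} \textbf{102} (1995).
\bibitem{FL} F.~Flandoli and D.~Luo. High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations. \emph{Probab. Theory Related Fields} \textbf{180} (2021).
\bibitem{FR} F.~Flandoli and M.~Romito. Markov selections for the 3D stochastic Navier--Stokes equations. \emph{Probab. Theory Related Fields} \textbf{140} (2008).
\bibitem{FNS} D.~Forster, D.~R.~Nelson and M.~J.~Stephen. Large-distance and long-time properties of a randomly stirred fluid. \emph{Phys. Rev. A} \textbf{16} (1977).
\bibitem{FSS} U.~Frisch, Z.~S.~She and P.~L.~Sulem. Large-scale flow driven by the anisotropic kinetic alpha effect. \emph{Physica D} \textbf{28} (1987).
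\bibitem{GGM} B.~Gess, R.~S.~Gvalani and A.~Martini. Ergodicity for SPDEs driven by divergence-free transport noise. arXiv:2601.22056 (2026).
\bibitem{HS} M.~Hairer and D.~Stacy. Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing. arXiv:2607.05097 (2026).
\bibitem{KSS} J.~K\"uhnen, B.~Song, D.~Scarselli et al. Destabilizing turbulence in pipe flow. \emph{Nature Physics} \textbf{14} (2018).
\bibitem{KZ} I.~Kukavica and M.~Ziane. One component regularity for the Navier--Stokes equations. \emph{Nonlinearity} \textbf{19} (2006).
\bibitem{MS} L.~D.~Meshalkin and Ya.~G.~Sinai. Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid. \emph{J. Appl. Math. Mech.} \textbf{25} (1961).
\bibitem{Rob} A.~J.~Roberts. A step towards holistic discretisation of stochastic partial differential equations. \emph{ANZIAM J.} \textbf{45} (2003).
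\bibitem{RRS} J.~C.~Robinson, J.~L.~Rodrigo and W.~Sadowski. \emph{The Three-Dimensional Navier--Stokes Equations: Classical Theory}. Cambridge University Press, 2016.
\bibitem{RX} M.~Romito and L.~Xu. Ergodicity of the 3D stochastic Navier--Stokes equations driven by mildly degenerate noise. \emph{Stochastic Process. Appl.} \textbf{121} (2011).
\end{thebibliography}
\end{document}
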